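\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb{Z}_+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Strong proximality and Banach proximality]
{On strong proximality and Banach proximality, without the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a continuous self-map of a compact metric space.
Li and Tu characterized its strong proximality by four conditions,
one of which is that all pairs of points are Banach proximal.
We give a short, self-contained proof of their theorem in full.
It rests on the compactness of the space and of its set of probability measures,
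and uses no ergodic theorem, ergodic decomposition, extreme points or product system.
\end{abstract}
\maketitle

\section{Introduction}
In this note $X$ is a non-empty compact metric space and $T:X\to X$ is a continuous map,
not necessarily surjective. We call $(X,T)$ a \emph{dynamical system}.
Rescaling the metric $d$ affects none of the notions below, so we assume that $d\leq 1$.

Two points $x,y\in X$ are \emph{proximal} when $\liminf_{n\to\infty}d(T^nx,T^ny)=0$,
and the system is \emph{proximal} when this holds for all $x$ and $y$.
One way to ask for more is to replace points by measures: the system is \emph{strongly proximal}
when the system it induces on probability measures is proximal (see Glasner~\cite{G76}).
Another way is to count the times at which two orbits are close: following Li and Tu~\cite{LT14},
the pair $(x,y)$ is \emph{Banach proximal} when, for each $\ep>0$,
the times $n$ with $d(T^nx,T^ny)<\ep$ form a set of Banach density one.

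The main theorem of Li and Tu~\cite[Theorem~5.2]{LT14} says that a system is strongly proximal
exactly when all its pairs are Banach proximal, and it lists three more equivalent conditions.
The hardest part is that upper density one, in place of Banach density one, already suffices.
Their proof goes through a description of the support of a system by recurrent points,
which depends on the ergodic decomposition and on Birkhoff's theorem,
and through a formula for the support of $(X^2,T\times T)$.
To reach strong proximality they add Milman's converse to the Krein--Milman theorem
and the characterization of proximal systems by minimal points~\cite{AK03}.
The closest later work we know is by Garc\'{\i}a-Ramos and Jin~\cite[Theorem~1.2]{GJ17},
who showed that a system is mean proximal exactly when its only invariant measure is a point mass.
They do not treat strong proximality. Their route is more direct,
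but it still applies the ergodic decomposition and Birkhoff's theorem to $(X^2,T\times T)$.

Our aim is to prove the theorem of Li and Tu with none of these tools.
The idea is to find a fixed point $p$ first and then work on $X$ with the single function $d(\cdot,p)$.
Upper density one makes the average of this function small on some initial segment of \emph{every} orbit.
By compactness these segments can be chosen of bounded length, so all long averages are uniformly small.
A uniform bound can be integrated against any measure, invariant or not, and this gives strong proximality directly.
The devices involved are classical and are credited where they occur;
our contribution is the route through the five conditions.

Section 2 fixes notation and produces the fixed point.
Section 3 states and proves the theorem, and then compares the proof with the earlier ones.

\section{Preliminaries}
Here we collect the definitions and the standard facts that will be used.

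\subsection{Densities}
We write $\Z=\{0,1,2,\dotsc\}$ and $\N=\{1,2,\dotsc\}$, and $\#(A)$ for the cardinality of a set $A$.
A set $F\subset\Z$ has \emph{upper density one} if
\[\liminf_{n\to\infty}\frac{\#(\{0,\dotsc,n-1\}\setminus F)}{n}=0.\]
It has \emph{Banach density one} if $\#(I_k\setminus F)/\#(I_k)\to0$
for every sequence of finite intervals $I_k\subset\Z$ with $\#(I_k)\to\infty$.
We write $BP(X,T)$ for the set of Banach proximal pairs.

\subsection{Measures}
Let $C(X)$ be the space of continuous real functions on $X$ with the supremum norm,
and let $M(X)$ be the set of Borel probability measures on $X$.
In the weak$^*$ topology $M(X)$ is compact and metrizable~\cite[Chapter~6]{W82}.
The formula $\int g\,d(T_M\mu)=\int g\circ T\,d\mu$, $g\in C(X)$, defines a continuous self-map $T_M$ of $M(X)$,
and strong proximality of $(X,T)$ means proximality of $(M(X),T_M)$.
Sending $x$ to the point mass $\delta_x$ embeds $(X,T)$ in $(M(X),T_M)$.

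The \emph{invariant measures} are the fixed points of $T_M$,
and $(X,T)$ is \emph{uniquely ergodic} if there is exactly one.
The \emph{support} $\supp(X,T)$ is the least closed set to which every invariant measure gives mass one.

\subsection{Fixed points}
The next fact is well known (compare~\cite{AK03}).

\begin{lem}\label{lem:fixed}
Every proximal system has a fixed point.
\end{lem}
\begin{proof}
Take any $x\in X$. As $(x,Tx)$ is proximal, the continuous function $z\mapsto d(z,Tz)$
takes arbitrarily small values on the orbit of $x$. By compactness it vanishes at some point of $X$.
\end{proof}

\section{Proximality on the space of measures}

\begin{thm}[Li and Tu~\cite{LT14}]\label{thm:main}
For a dynamical system $(X,T)$, the five statements below are equivalent:
\begin{enumerate}
  \item $(X,T)$ is strongly proximal;
  \item $(X,T)$ is proximal and uniquely ergodic;
  \item $\supp(X,T)$ consists of one point;
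  \item $BP(X,T)=X^2$;
  \item $\{n\in\Z:\ d(T^nx,T^ny)<\ep\}$ has upper density one whenever $x,y\in X$ and $\ep>0$.
\end{enumerate}
\end{thm}

The proof needs one more lemma, in which an orbit is cut into short blocks with small averages.
This device is familiar from Katznelson and Weiss~\cite{KW82}, who build on ideas of Kamae.
It was combined with compactness by Alves, Ara\'ujo and Saussol~\cite{AAS03}
to pass from pointwise to uniform expansion.
For $f\in C(X)$ and $n\in\N$, put $S_nf=\sum_{i=0}^{n-1}f\circ T^i$.

\begin{lem}\label{lem:blocks}
Let $f:X\to[0,1]$ be continuous and let $c>0$.
If for each $x\in X$ there is $k\in\N$ with $S_kf(x)<ck$, then there is $N\in\N$ such that
\[S_nf(x)\leq cn+N\qquad\text{for all $x\in X$ and $n\in\N$.}\]
\end{lem}
\begin{proof}
The open sets $\{x:\ S_kf(x)<ck\}$ cover $X$, so for some $N$ those with $k\leq N$ already do.
We use induction on $n$. For $n\leq N$ the bound holds because $f\leq1$.
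For $n>N$ and $x\in X$, choose $k\leq N$ with $S_kf(x)<ck$. Then
\[S_nf(x)=S_kf(x)+S_{n-k}f(T^kx)\leq ck+c(n-k)+N=cn+N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2)
The system $(X,T)$ embeds in $(M(X),T_M)$, so it is proximal.
By Lemma~\ref{lem:fixed}, $T_M$ has a fixed point.
It has only one, since distinct fixed points are not proximal.

(2) $\Rightarrow$ (3)
Lemma~\ref{lem:fixed} gives a fixed point $p\in X$.
The unique invariant measure must be $\delta_p$, so $\supp(X,T)=\{p\}$.

(3) $\Rightarrow$ (4)
Let $\supp(X,T)=\{p\}$, so that every invariant measure equals $\delta_p$.
Take $x,y\in X$ and finite intervals $I_k\subset\Z$ with $n_k=\#(I_k)\to\infty$, and put
\[\mu_k=\frac{1}{2n_k}\sum_{i\in I_k}\bigl(\delta_{T^ix}+\delta_{T^iy}\bigr).\]
For $g\in C(X)$, telescoping gives $\bigl|\int(g\circ T-g)\,d\mu_k\bigr|\leq 2\|g\|/n_k$.
Thus every limit point of $(\mu_k)$ is invariant, and $\mu_k\to\delta_p$ because $M(X)$ is compact.
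For each $\ep>0$ the triangle inequality now yields
\[\frac{\ep}{n_k}\,\#\bigl(\{i\in I_k:\ d(T^ix,T^iy)\geq\ep\}\bigr)
\leq\frac1{n_k}\sum_{i\in I_k}d(T^ix,T^iy)
\leq 2\int d(z,p)\,d\mu_k(z)\to0.\]
Hence $(x,y)\in BP(X,T)$.

(4) $\Rightarrow$ (5)
Take $I_k=\{0,\dotsc,k-1\}$ in the definition of Banach density one.

(5) $\Rightarrow$ (1)
A set of upper density one is infinite, so $(X,T)$ is proximal
and has a fixed point $p$ by Lemma~\ref{lem:fixed}.
Put $f=d(\cdot,p)$. Given $\mu,\nu\in M(X)$, put
\[a_i=\int f\,d(T_M^i\mu)+\int f\,d(T_M^i\nu)\geq0.\]

Let $\ep>0$. For each $x\in X$, condition (5) for the pair $(x,p)$ provides $k\in\N$ such that
fewer than $\ep k$ of the $k$ terms of $S_kf(x)$ are at least $\ep$.
As $f\leq 1$, this gives $S_kf(x)<2\ep k$.
By Lemma~\ref{lem:blocks} with $c=2\ep$, there is $N$ such that
\[\sum_{i=0}^{n-1}a_i=\int S_nf\,d(\mu+\nu)\leq 4\ep n+2N\qquad\text{for all }n\in\N.\]
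Therefore $\liminf_{i\to\infty}a_i\leq4\ep$.

Since $\ep$ was arbitrary, $a_{i_j}\to0$ along some sequence $i_j\to\infty$.
Any limit point $\lambda$ of $(T_M^{i_j}\mu)$ or of $(T_M^{i_j}\nu)$ has $\int f\,d\lambda=0$,
and so equals $\delta_p$, because $f>0$ off $p$.
By compactness both sequences converge to $\delta_p$. Thus $\mu$ and $\nu$ are proximal.
\end{proof}

\begin{rem}
The first four implications are close to those in~\cite{LT14}.
In particular, (3) $\Rightarrow$ (4) is the Krylov--Bogolyubov argument along intervals,
as in \cite{F81} and \cite[Lemma~3.7]{LT14}.
Running it on $X$ rather than on $X^2$ removes the need for the product formula \cite[Proposition~3.12]{LT14}.

The main saving is the direct step (5) $\Rightarrow$ (1), which replaces two implications of~\cite{LT14}.
One is (5) $\Rightarrow$ (3), which rests on Lemmas 3.1, 3.3, 3.6, 3.7 and Propositions 3.5, 3.8, 3.10, 3.12 there,
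and through them on the ergodic decomposition and Birkhoff's theorem.
The other is (3) $\Rightarrow$ (1), which rests on Theorem~5.1 and Lemma~5.3 there.
An ergodic theorem is unnecessary because (5) holds at every point and $f$ is continuous,
so Lemma~\ref{lem:blocks} has no exceptional set to control.
\end{rem}

\begin{rem}
In~\cite{GJ17} a system is called \emph{mean proximal} if the averages $\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)$
have lower limit $0$ for all $x,y\in X$, and \emph{mean asymptotic} if they always tend to $0$.
Condition (4) implies the second property, and the second implies the first.
In (5) $\Rightarrow$ (1) we used only proximality and, for each $x$, one $k$ with $S_kf(x)<2\ep k$.
Mean proximality supplies both.
So these two properties may be added to Theorem~\ref{thm:main},
and the characterization of Garc\'{\i}a-Ramos and Jin recalled in the introduction
also follows without the ergodic theorem.
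\end{rem}

\end{document}
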